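\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Pmax}{\mathbb{P}^{\max}}
\newcommand{\Pmin}{\mathbb{P}^{\min}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\op}[1]{\mathsf{#1}}

\title{Reachability in Clock-Dependent Probabilistic Timed Automata\\
is Inapproximable with Three Clocks and Undecidable with Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a clock-dependent probabilistic timed automaton, the probability of an outcome may be an affine function of the clocks.
Reachability thresholds for this model are known to be undecidable with three clocks, and decidable in polynomial time with one clock under an initialisation condition.
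We show that, with three clocks, neither the maximum nor the minimum reachability probability can be approximated to within any additive error below $\frac12$.
We also show that qualitative reachability is undecidable: with three clocks when asking whether all schedulers reach the target almost surely, and with four clocks when asking whether some scheduler does.
Finally, we show that reachability thresholds are undecidable with two clocks, even under initialisation, which determines the exact number of clocks at which initialised automata become undecidable.
In all of our constructions, only one clock influences the probabilities.
\end{abstract}

\noindent\textbf{Keywords:} timed automata, probabilistic model checking, undecidability, approximation.

\section{Introduction}

Systems that combine timing constraints with random behaviour are commonly modelled as \emph{probabilistic timed automata}~\cite{KNSS02}.
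These extend timed automata~\cite{AD94} with discrete probabilistic branching, and their optimal reachability probabilities can be computed on the finite region graph.
In many applications, however, the likelihood of an event changes gradually with time: the longer a component has been running, the more likely it is to fail when next used.
To express this, Sproston introduced \emph{clock-dependent probabilistic timed automata} (cdPTAs)~\cite{Spr17,Spr21a}, in which the probabilities on an edge are functions of the current clock values.

Previous work has shown that comparing the maximum reachability probability of a cdPTA with a threshold is undecidable when there are at least three clocks~\cite{Spr17,Spr21a}.
The same papers compute conservative bounds on optimal probabilities from the region graph.
The bounds do not get worse as the time granularity is refined, but they come with no error guarantee.
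On the positive side, quantitative and qualitative reachability problems can be solved in polynomial time for cdPTAs that have one clock and are \emph{initialised}, meaning that the clock takes an integer value between any two edges whose probabilities depend on it~\cite{Spr21b}.
One-clock cdPTAs with memoryless resolution of nondeterminism are studied in~\cite{Spr24}.

Undecidability of exact comparison need not be a serious obstacle to verification.
Usually one wants to know a probability to a given precision, or to know whether it equals~$1$.
Whether either is possible for cdPTAs was left open in~\cite{Spr17}, as was the case of two clocks.
In addition, the conclusion of~\cite{Spr21b} proposes two multi-clock subclasses as candidates for exact analysis: automata that satisfy a strict form of initialisation, and automata in which only one clock influences the probabilities.

In this paper, we give negative answers to all of these questions.
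Our main result (Theorem~\ref{thm:main}) states that, for every rational $\varepsilon \in (0,1)$, no algorithm can tell apart the two cases in any row of the following table.
\begin{center}
\begin{tabular}{c|l|l}
Clocks & First case & Second case\\ \hline
3 & the minimum probability is $0$ & the minimum probability is $1$\\
3 & the maximum probability is $1$ & the maximum probability is at most $\varepsilon$\\
4 & some scheduler attains probability $1$ & the maximum probability is at most $\varepsilon$
\end{tabular}
\end{center}
Hence optimal probabilities admit no non-trivial approximation, the region-graph bounds do not converge in general, and both almost-sure reachability problems are undecidable.
Only one clock influences the probabilities, and one further clock makes the automata initialised.
Our second result (Theorem~\ref{thm:two}) states that threshold problems are undecidable with two clocks, even for automata that belong to both of the proposed subclasses and whose probabilities are bounded away from zero.
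The polynomial-time algorithm of~\cite{Spr21b} therefore has no counterpart for any larger number of clocks.

The difficulty in the main result is that a scheduler sees the whole state and chooses every delay.
When it simulates a counter machine, it can cheat by an arbitrarily small amount, and an affine probability barely registers such a deviation.
We make no attempt to enforce exact arithmetic.
Instead, we take the logarithms of two very small clock values as our data, and use races between rare events to bound each new logarithm from \emph{above} only.
The simulation is monotone and homogeneous in the two logarithms.
Monotonicity makes it useless to stay below the bound, and homogeneity makes the gain from exceeding the bound smaller than the risk.
The ratio of the logarithms encodes the counters, while their common scale is a capital that is carried from one simulation to the next.
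If the machine halts, this capital can be driven to infinity at almost no risk; if not, it is a supermartingale.

Several ingredients come from earlier work.
Storing a number as the phase of a clock is the wrapping technique of~\cite{HKPV98}.
Checking a simulated step in a random side branch, where an inaccuracy costs a quadratic amount of probability, is the method of~\cite{ABK16,Spr17}.
Related encodings of counters are used for the value problem of weighted timed games~\cite{BJM15,GOV25}.
Races between rare events go back to Freivalds~\cite{Fre81}, and underlie the inapproximability and value-$1$ results for probabilistic automata~\cite{CL89,MHC03,GO10}; those results depend on the controller not observing the state.
Exposing one-sided errors through a conserved quantity is familiar from lossy counter machines~\cite{May03}.

Section~\ref{sec:defs} gives the definitions, and Section~\ref{sec:programs} introduces register programs, a notation in which we describe all of our automata.
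Section~\ref{sec:two} treats two clocks.
Section~\ref{sec:main}, which can be read independently of Section~\ref{sec:two}, proves the main result.

\section{Clock-Dependent Probabilistic Timed Automata}\label{sec:defs}

In this section, we recall the model and its decision problems, and fix an encoding of two-counter machines.

\subsection{Preliminaries.}
A \emph{Markov decision process} (MDP) has a possibly uncountable set of states, and a non-empty set of actions in each state.
Each action determines a finitely supported distribution on successor states.
A \emph{scheduler} maps each finite path to a finitely supported distribution on the available actions, and so induces a probability measure on infinite paths.
Every scheduler is a mixture of deterministic ones, so an upper bound on an expectation need only be checked for deterministic schedulers.

Given an initial state and a target set, $\Pmax$ and $\Pmin$ denote the supremum and infimum, over all schedulers, of the probability of reaching the target.
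The \emph{quantitative} problems ask, for a rational $\lambda$, whether $\Pmax \geq \lambda$, $\Pmax > \lambda$, $\Pmin \leq \lambda$ or $\Pmin < \lambda$.
The \emph{qualitative} problems $(\exists 1)$ and $(\forall 1)$ ask whether some scheduler (respectively, every scheduler) reaches the target with probability~$1$.
The problems $(\exists 0)$ and $(\forall 0)$ ask the same for probability~$0$.

We write $\E[X;A]$ for the expectation of $X$ times the indicator of the event $A$.
We use the following standard facts~\cite{Wil91}.
A non-negative supermartingale $(X_n)$ is almost surely bounded, and satisfies $\E[X_T; T<\infty] \leq \E[X_0]$ for every stopping time $T$.
By L\'evy's extension of the Borel--Cantelli lemma, if the conditional probabilities of an adapted sequence of events have infinite sum, then almost surely one of the events occurs.

\subsection{Syntax and Semantics.}
Let $\mathcal{X}$ be a finite set of clocks.
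A \emph{clock constraint} is a conjunction of formulae $x \sim c$ with $x \in \mathcal{X}$, ${\sim} \in \{<,\leq,\geq,>\}$ and $c \in \mathbb{N}$.
A \emph{cdPTA} consists of a finite set $L$ of locations, an initial location, a clock constraint $\mathit{inv}(l)$ for each $l \in L$, and a finite set of \emph{probabilistic edges} $(l,g,\wp)$.
Here $l$ is the source location and the guard $g$ is a clock constraint.
For each valuation $\nu$ satisfying $g \wedge \mathit{inv}(l)$, the template $\wp$ gives a distribution $\wp[\nu]$ on \emph{outcomes} $(X,l') \in 2^{\mathcal{X}} \times L$.
The probability of each outcome is an affine function of $\nu$ with rational coefficients.
An edge is \emph{constant} if all of these functions are constant.

The semantics is an MDP whose states are the pairs $(l,\nu)$ with $\nu \models \mathit{inv}(l)$; initially all clocks are $0$.
An action consists of a delay $t \geq 0$, throughout which the invariant holds, and an edge $(l,g,\wp)$ with $\nu+t \models g$.
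An outcome $(X,l')$ is then drawn from $\wp[\nu+t]$, the clocks in $X$ are reset, and control moves to $l'$.
We require that outcomes respect invariants and that some action is available in every reachable state.
Targets are sets of locations.

A cdPTA has a \emph{single dependency clock} $z$ if all of its probabilities are functions of $z$ alone.
We call such a cdPTA \emph{initialised} if, on every path, $z$ is reset between any two non-constant edges.
This implies the multi-clock notion of initialisation suggested in~\cite{Spr21b}.
The probabilities are \emph{bounded away from zero} if each of them is either identically zero or bounded below by a positive constant.

\subsection{Two-Counter Machines.}\label{sec:machines}
A two-counter machine $\M$ has a finite set of states, including distinct initial and halting states, and counters $c_1,c_2$ that start at $0$.
Each transition has a guard $\gamma$, which is one of $\mathit{true}$, $c_i=0$ or $c_i>0$.
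It either increments one counter, decrements a counter that its guard requires to be positive, or changes neither.
In each non-halting configuration, exactly one transition is enabled.
It is undecidable whether $\M$ halts~\cite{Min67}.

We encode the counters after $j$ steps by $2^{c_1}3^{c_2}5^{j}$.
Each transition multiplies the code by its \emph{factor} $\kappa \in \{5,10,15,\frac52,\frac53\}$.
Let $N_\gamma$ be the set of integers $2^{c_1}3^{c_2}5^{j}$ with $c_1,c_2,j \in \mathbb{N}$ whose exponents satisfy $\gamma$.
To \emph{spell a $\gamma$-word}, a scheduler outputs letters from $\{2,3,5\}$ one at a time and stops when it wishes, subject to the following rule.
If $\gamma$ is $c_1=0$, the letter $2$ is forbidden; if $\gamma$ is $c_1>0$, the word must begin with $2$; and likewise with $3$ for $c_2$.
The rule can be enforced by finite control, and the products of the finite $\gamma$-words are exactly the elements of $N_\gamma$.

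A \emph{guessed run} is a path of transitions from the initial state in which guards are ignored.
If its guards are $\gamma_0,\gamma_1,\dots$ and its factors are $\kappa_0,\kappa_1,\dots$, then its \emph{codes} are $G_0=1$ and $G_{j+1}=\kappa_j G_j$.
Note that $G_{j+1} \geq \frac53 G_j$.
The run is \emph{faulty at $i$} if $i$ is the least index with $G_i \notin N_{\gamma_i}$.
In that case $G_i$ is a positive integer, so
\begin{equation}\label{eq:fault}
|G_i-H| \geq 1 \qquad \text{for all } H \in N_{\gamma_i}.
\end{equation}
A guessed run without a fault is a prefix of the computation of $\M$.

\section{Register Programs}\label{sec:programs}

In this section, we introduce a small programming language and translate it to cdPTAs.

\subsection{Instructions.}
A \emph{register program} is a finite flow graph over registers $r_1,\dots,r_k$ with values in $(0,1)$.
At the start, the scheduler chooses a value, which is given to all registers.
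An \emph{affine law} $f$ maps each $t \in [0,1]$ to a distribution $f(t)$ on a fixed finite set, with probabilities that are affine in $t$ and have rational coefficients.
Each node carries one of the following instructions.
\begin{itemize}
\item $\op{choose}$: the scheduler selects a successor. A \emph{sink} is such a node whose only successor is itself.
\item $\op{toss}(r_j,f)$: the successor is drawn from $f(r_j)$. The law $f$ may be constant.
\item $\op{copy}$: perform $r_i := r_j$.
\item $\op{bid}(r_j,f)$: the scheduler chooses $t \in (0,1)$, and a result is drawn from $f(t)$. The result specifies the successor and whether $r_j := t$ is performed.
\item $\op{chain}_q(r_j)$: the scheduler successively chooses $t_1 \leq \dots \leq t_q$ in $(0,1)$. After each $t_i$, a coin shows heads with probability $t_i/3$. At the first tails, the chain is \emph{broken} and nothing changes. After $q$ heads, it is \emph{complete} and $r_j := t_q$. The two cases have different successors.
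\item $\op{shift}$: if $r_1<r_k$, then $r_k := r_k-r_1$, and the other registers receive a common value chosen by the scheduler. Otherwise the instruction \emph{aborts} and nothing changes. The two cases have different successors.
\end{itemize}
A program defines an MDP in the obvious way.

\subsection{Translation to cdPTAs.}

\begin{lemma}\label{lem:compile}
From a program with $k$ registers and a target sink, one can compute a cdPTA with $k+1$ clocks in which schedulers attain exactly the same probabilities of reaching the target.
The cdPTA has a single dependency clock, and time diverges on all of its infinite paths.
If the program has no $\op{chain}$ instruction, then the cdPTA is initialised, and its probabilities are $0$, $1$ or those of the laws of the program.
\end{lemma}

\begin{proof}
The clocks are $z,x_1,\dots,x_k$, and every invariant bounds every clock by $1$.
An instruction is entered with $z=0$ and $x_j=1-r_j$ for all $j$, so that $x_j$ reaches $1$ exactly when $z=r_j$.
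The \emph{wrapping loop} of $x_j$ is a self-loop with guard $x_j=1$ that resets $x_j$.
Unless stated otherwise, each location has all $k$ wrapping loops.
For each node $n$ there is a location $\op{end}(n)$, from which an edge with guard $z=1$ resets $z$ and enters the instruction of $n$.
If the last reset of $x_j$ before this edge occurs when $z=t \in (0,1)$, then the next instruction is entered with $x_j=1-t$.
Thus wrapping preserves a register, and a reset at $z=t$ stores $t$ in it.

Call a location \emph{open} if its invariant includes $z<1$ and it has just one edge besides the wrapping loops, with guard $z>0$.
The instructions are implemented as follows.
\begin{itemize}
\item For $\op{choose}$, there is an unguarded edge to $\op{end}(n)$ for each successor $n$.
\item For $\op{toss}(r_j,f)$, the wrapping loop of $x_j$ is replaced by an edge with guard $x_j=1$ that resets $x_j$ and leads to $\op{end}(n)$ with probability $f(z)(n)$. This edge must be taken when $z=r_j$. The instruction $r_i:=r_j$ is the same, with a single successor and with $x_i$ also reset.
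\item For $\op{bid}(r_j,f)$, we use an open location whose edge has distribution $f(z)$. An outcome resets $x_j$ if it is to store the bid.
\item For $\op{chain}_q(r_j)$, we use $q$ open locations in sequence. Each edge moves on with probability $z/3$, and otherwise leads to the $\op{end}$ location of the broken case. Moving on from the last location resets $x_j$ and leads to the $\op{end}$ location of the complete case.
\item For $\op{shift}$, the wrapping loops of $x_1$ and $x_k$ are omitted. An edge with guard $x_k=1$ resets $x_k$ and leads to the $\op{end}$ location of the aborting case; it must be taken if $r_k \leq r_1$. An edge with guard $x_1=1 \wedge x_k<1$ resets all clocks except $x_k$; it must be taken if $r_1<r_k$, and it leaves $z=0$ and $x_k=1-(r_k-r_1)$. It leads to an open location whose edge resets $x_1,\dots,x_{k-1}$ and enters the $\op{end}$ location of the other case.
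\end{itemize}
The initial location is open, and its edge resets $x_1,\dots,x_k$ and enters the $\op{end}$ location of the first node.

An action is available in every reachable state.
The only freedom that a scheduler gains is the order of simultaneous edges and the moment at which a $\op{choose}$ edge is taken, and neither affects registers or probabilities.
Every instruction uses a bounded number of edges and at least one time unit.
Every instruction other than $\op{chain}$ uses at most one non-constant edge, and ends by resetting $z$.
\end{proof}

\section{Quantitative Problems with Two Clocks}\label{sec:two}

In this section, we prove the following result, using programs that have one register $d$.

\begin{theorem}\label{thm:two}
All four quantitative problems, with threshold $\frac12$, are undecidable for cdPTAs with two clocks.
This holds even if the cdPTA has a single dependency clock, is initialised, and has probabilities bounded away from zero.
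\end{theorem}

\subsection{Construction.}
Our programs end in a sink $\op{win}$, with \emph{payoff} $1$, or a sink $\op{lose}$, with payoff $-1$.
A $\op{toss}$ with probabilities $(2 \pm d)/4$ produces a random sign of mean $d/2$.
By multiplying independent signs in the finite control, we can end a run with expected payoff $\pm(d/2)^j$ for any fixed $j$.
Similarly, using two signs of mean $d-\frac12$, we obtain a gadget $\op{Check}$ that ends the run with expected payoff $-(d-\frac12)^2$.

The obstacle to using only two clocks is that the old and new values of $d$ are never stored together.
To compare them, we need only their product in expectation, and this can be obtained by letting the new value bias an outcome that retains the old one.
For a rational $\lambda \in (0,5]$, put $\alpha=1/(2(1+\lambda)^2)$, and let $\op{Step}(\lambda)$ be the following $\op{bid}$.
\begin{center}
\begin{tabular}{l|l|l}
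Probability & Register & Continuation\\ \hline
$1/2$ & set to $t$ & continue\\
$\alpha$ & set to $t$ & end with expected payoff $-(t/2)^2$\\
$\lambda^2\alpha$ & remains $d$ & end with expected payoff $-(d/2)^2$\\
$\lambda\alpha(2+t)/2$ & remains $d$ & end with expected payoff $d/2$\\
$\lambda\alpha(2-t)/2$ & remains $d$ & end with expected payoff $-d/2$
\end{tabular}
\end{center}
The last four rows contribute $-\frac{\alpha}{4}(t-\lambda d)^2$ to the expected payoff, where $\frac{\alpha}{4} \geq \frac{1}{288}$.
We call $|t-\lambda d|$ the \emph{error} of a $\op{Step}$, and $|d-\frac12|$ the error of a $\op{Check}$.
In both cases the \emph{penalty}, that is, the negated contribution, is at least the squared error divided by $288$, and vanishes when the error does.

Given $\M$, we define programs $\mathcal{Q}^+$ and $\mathcal{Q}^-$.
After the initial choice of $d$, a fair coin leads either to $\op{Check}$ or to the initial state of $\M$.
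In a non-halting state, the scheduler chooses a transition, with guard $\gamma$ and factor $\kappa$, and a fair coin is tossed.
\begin{itemize}
\item On heads there is a \emph{test}: the scheduler spells a $\gamma$-word, $\op{Step}(a)$ is executed for each letter $a$, and the run ends with $\op{Check}$.
\item On tails, $\op{Step}(1/\kappa)$ is executed and control moves to the next state of $\M$.
\end{itemize}
In the halting state, $\mathcal{Q}^+$ ends with expected payoff $(d/2)^{24}$, and $\mathcal{Q}^-$ ends with payoff $-1$.
Each $\op{Step}$ ends the run with probability $\frac12$, so a sink is reached almost surely under every scheduler.

The \emph{honest} scheduler follows the computation of $\M$ with $d=1/(2G_j)$.
In a test it spells the prime factorisation of $G_j$, which brings $d$ back to $\frac12$.
All of its errors are zero.

\subsection{Correctness of the Construction.}
Fix a deterministic scheduler.
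Its \emph{main line} is the run that enters the initial state of $\M$, enters no test, and continues at every $\op{Step}$.
The main line determines a guessed run with codes $G_j$, together with the value $d_j$ of the register after $j$ transitions.
Let $\Pi$ be the sum of all penalties, each weighted by the probability that its occurrence of $\op{Step}$ or $\op{Check}$ is reached.
The expected payoff is $-\Pi$ plus the contribution of the halting state.
An occurrence that is reached with probability at least $\theta$ has error at most $17\sqrt{\Pi/\theta}$.

\begin{lemma}\label{lem:penalty}
Suppose that the main line has at least $n \geq 1$ transitions, and let $\eta=17 \cdot 2^n\sqrt{\Pi}$.
Then:
\begin{enumerate}
\item[(a)] $|d_j-1/(2G_j)| \leq \frac52\eta$ for all $j \leq n$;
\item[(b)] if the guessed run is faulty at $i<n$, then $\eta \geq G_i^{-3}/310$.
\end{enumerate}
\end{lemma}

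\begin{proof}
The initial $\op{Check}$ and the first $n$ occurrences of $\op{Step}$ on the main line are each reached with probability at least $4^{-n}$, so their errors are at most $\eta$.
Each such $\op{Step}$ multiplies the previous deviation by at most $\frac35$.
Summing a geometric series gives~(a).

For~(b), write $G=G_i$ and consider the test of transition $i$, which is entered with probability $4^{-(i+1)} \geq 4^{-n}$.
Let $H_j$ be the product of its first $j$ letters, and let $e_j$ be the value of the register after them, so that $H_0=1$ and $e_0=d_i$.
Let $m$ be the least index at which the word ends or $H_m \geq 4G$.
Then $2^m \leq H_m<20G$.
Hence the first $m$ occurrences of $\op{Step}$ in the test, and the $\op{Check}$ if it comes next, are reached with probability at least $4^{-n}/(20G)$.
Their errors are therefore at most $5\eta\sqrt{G}$.
This gives $|e_j/H_j-e_{j-1}/H_{j-1}| \leq 5\eta\sqrt{G} \cdot 2^{-j}$ for $1 \leq j \leq m$, and with~(a) we obtain
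\[
\Bigl|e_m-\frac{H_m}{2G}\Bigr| \leq H_m\Bigl(\tfrac52\eta+5\eta\sqrt{G}\Bigr) \leq 150\,\eta\,G^{3/2}.
\]
If $H_m \geq 4G$, the left-hand side exceeds $1$.
Otherwise the word ends, so $|e_m-\frac12| \leq 5\eta\sqrt{G}$, while $|H_m/(2G)-\frac12| \geq 1/(2G)$ by~\eqref{eq:fault}.
In both cases $1/(2G) \leq 155\,\eta\,G^{3/2}$, which implies~(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Take $\op{win}$ as the target.
Its probability is $\frac12$ plus half of the expected payoff.

We first show that $\Pmax>\frac12$ in $\mathcal{Q}^+$ if and only if $\M$ halts.
If $\M$ halts, the honest scheduler has positive expected payoff.
Suppose that $\M$ does not halt, and fix a deterministic scheduler.
If its main line avoids the halting state, the expected payoff is $-\Pi \leq 0$.
Otherwise the main line reaches that state after $n$ transitions and is faulty at some $i<n$.
By Lemma~\ref{lem:penalty}, we have $1/G_n \leq 1/G_i \leq 7\eta^{1/3}$, and so $d_n \leq \frac72\eta^{1/3}+\frac52\eta$.
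As $d_n<1$, it follows that $d_n \leq 6\eta^{1/3}$.
The contribution of the halting state is thus at most
\[
4^{-n}(d_n/2)^{24} \leq 4^{-n}\,2^{-18}(d_n/2)^6 \leq 4^{-n}\,2^{-18}\,3^6\,\eta^2 = 2^{-18}\cdot 729 \cdot 289\cdot\Pi \leq \Pi,
\]
and again the expected payoff is not positive.

Next we show that $\Pmax \geq \frac12$ in $\mathcal{Q}^-$ if and only if $\M$ does not halt.
If $\M$ does not halt, the honest scheduler has expected payoff $0$.
Suppose that $\M$ halts after $n$ steps.
A main line either follows the computation, giving expected payoff at most $-4^{-n}/2$, or is faulty at some $i<n$.
In the second case, Lemma~\ref{lem:penalty}(b), applied with $i+1$ transitions, bounds $\Pi$ below by a positive constant that depends only on $n$, because $G_i \leq 15^n$.
Hence $\Pmax<\frac12$.

The minimum probability of reaching $\op{lose}$ is $1$ minus the maximum probability of reaching $\op{win}$, which deals with the other two problems.
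The programs have one register and no $\op{chain}$, and their laws are bounded away from zero.
Lemma~\ref{lem:compile} completes the proof.
\end{proof}

\section{Approximation and Qualitative Problems}\label{sec:main}

In this section, we prove our main result.

\begin{theorem}\label{thm:main}
From a two-counter machine $\M$ and a rational $\varepsilon \in (0,1)$, one can compute cdPTAs $\mathcal{P}_1$ and $\mathcal{P}_2$ with three clocks, and $\mathcal{P}_3$ with four clocks, with the following properties.
\begin{enumerate}
\item In $\mathcal{P}_1$: if $\M$ halts then $\Pmin=0$, and otherwise $\Pmin=1$.
\item In $\mathcal{P}_2$: if $\M$ halts then $\Pmax=1$, and otherwise $\Pmax \leq \varepsilon$.
\item In $\mathcal{P}_3$: if $\M$ halts then some scheduler reaches the target with probability $1$, and otherwise $\Pmax \leq \varepsilon$.
\end{enumerate}
Each automaton has a single dependency clock, and time diverges on all of its infinite paths.
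With one additional clock, each can be made initialised.
\end{theorem}

We first build a one-sided assignment (Section~\ref{sec:assign}).
From it we build a \emph{round}, which simulates $\M$ once (Section~\ref{sec:rounds}), and we analyse the repetition of rounds (Section~\ref{sec:repeat}).
The three automata differ only in how they use rounds (Section~\ref{sec:wrap}).

\subsection{Assignments and Comparisons.}\label{sec:assign}
The \emph{level} of a register with value $r$ is $\ln(3/r)$.
Levels range over $(\ln 3,\infty)$, so they exceed $1$.
From now on, the names $u,v,w$ of registers also denote their levels.
The \emph{coin of $u$} is a $\op{toss}$ that shows heads with probability $r/3=e^{-u}$.
We also use the constant level $\ell=\ln 9 \in (2,3)$, whose coin shows heads with probability $\frac19$.
In terms of levels, $\op{chain}_q$ lets the scheduler choose $y_1 \geq \dots \geq y_q$, and installs the level $y_q$ with probability $e^{-(y_1+\dots+y_q)} \leq e^{-qy_q}$.

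Let $p,q$ be positive integers, and let $R$ be a set of one or two registers, or the set $\{\ell\}$.
The gadget $\op{Assign}(u,\frac pq\min R)$ repeats the following two steps.
\begin{enumerate}
\item Toss the coin of each member of $R$ exactly $p$ times. If some member shows heads every time, the gadget \emph{fails}.
\item Execute $\op{chain}_q(u)$. If the chain is complete, the gadget \emph{succeeds}.
\end{enumerate}
No register changes before success.
We call $h=\frac pq\min R$ the \emph{nominal level}.
We say that a scheduler \emph{proposes} $y$ if it always chooses $y_1=\dots=y_q=y$.

\begin{example}
Consider $\op{Assign}(u,2u)$ when the register has a small value $r$.
Each iteration fails with probability $(r/3)^2$, and otherwise installs a proposed value $t$ with probability $t/3$.
Success is almost certain if $t \gg r^2$, and failure is almost certain if $t \ll r^2$.
So the scheduler can safely obtain any level well below $2u$, but not a level well above it.
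\end{example}

Call a function $F:(0,\infty)\to[0,\infty)$ \emph{admissible} if it is non-decreasing and $F(\lambda y) \leq \lambda F(y)$ for all $\lambda \geq 1$.
Part~(b) of the next lemma says that, as measured by any admissible function, no scheduler does better than an exact assignment.

\begin{lemma}\label{lem:assign}
Consider an $\op{Assign}$ gadget with nominal level $h$, and let $y$ be the new level on success.
\begin{enumerate}
\item[(a)] Under every scheduler, the gadget terminates almost surely, and fails with probability at least $e^{-p\min R}$.
\item[(b)] Under every scheduler, $\E[F(y);\text{success}] \leq F(h)$ for every admissible $F$.
\item[(c)] A scheduler that proposes a level $y>\ln 3$ succeeds with positive probability. If $y \leq h$, it fails with probability at most $5e^{y-h}$. If $y=h$ and $|R|=1$, it succeeds with probability at least $\frac25$.
\end{enumerate}
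\end{lemma}

\begin{proof}
Let $\mu$ be the probability of failing in step~1, which is the same in every iteration.
We have $qh=p\min R>1$ and $e^{-qh} \leq \mu \leq \min\{2e^{-qh},\frac59\}$.
This proves~(a).

For~(b), let $X$ be $1$ while the gadget runs, $0$ after failure, and $\max\{1,y/h\}$ after success.
Substituting $\xi=q(y-h)$, the expected change of $X$ in one iteration is at most
\[
-\mu+\sup_{y \geq h} e^{-qy}\,\frac{y-h}{h}
= -\mu+\frac{e^{-qh}}{qh}\sup_{\xi \geq 0}\xi e^{-\xi}
\leq -\mu+e^{-qh} \leq 0.
\]
So $X$ is a non-negative supermartingale, and $\E[\max\{1,y/h\};\text{success}] \leq 1$.
Admissibility gives $F(y) \leq F(h)\max\{1,y/h\}$, and (b) follows.

For~(c), the probability of failure is $\mu/(\mu+(1-\mu)e^{-qy})$.
This is less than $1$, and is at most $\frac92 e^{q(y-h)}$.
If $y=h$ and $|R|=1$, then $\mu=e^{-qy} \leq \frac13$, and the probability of success is $(1-\mu)/(2-\mu) \geq \frac25$.
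\end{proof}

The gadget $\op{Compare}(u,w)$ tosses the coins of $u$ and $w$ alternately, beginning with $u$.
It fails if the first heads comes from $u$, and succeeds if it comes from $w$.

\begin{lemma}\label{lem:compare}
$\op{Compare}(u,w)$ terminates almost surely.
Its probability of success is at most $e^{u-w}$ and at most $u/w$, and it is at least $\frac14$ if $u \geq w-\ln 2$.
\end{lemma}

\begin{proof}
With $\alpha=e^{-u}<\frac13$ and $\beta=e^{-w}$, the probability is $(1-\alpha)\beta/(\alpha+(1-\alpha)\beta) \leq \min\{1,e^{u-w}\}$.
This is at most $u/w$, because $e^y/y$ increases for $y \geq 1$.
If $\beta \geq \alpha/2$, the probability is at least $(1-\alpha)/(3-\alpha) \geq \frac14$.
\end{proof}

\subsection{Rounds.}\label{sec:rounds}
For a positive rational $\kappa$ and for $b \in \{1,2\}$, define
\[
\op{Scale}(\kappa):\ \ \op{Assign}(u,\kappa u);\ \op{Assign}(v,v/\kappa),
\qquad
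\op{Close}(b):\ \ \op{Assign}(u,b\min\{u,v\});\ v:=u,
\]
where fractions are written in lowest terms.
A \emph{round} begins in the initial state of $\M$, with $u$ and $v$ at a common level $s$.
In a non-halting state, the scheduler chooses a transition, with guard $\gamma$ and factor $\kappa$, and a fair coin is tossed.
\begin{itemize}
\item On heads there is a \emph{test}: the scheduler spells a $\gamma$-word, $\op{Scale}(1/a)$ is executed for each letter $a$, and then $\op{Close}(1)$ is executed.
\item On tails, $\op{Scale}(\kappa)$ is executed and control moves to the next state of $\M$.
\end{itemize}
In the halting state, a \emph{flag} is raised with probability $\frac14$, and the scheduler spells a $\mathit{true}$-word.
For each letter $a$, the program executes $\op{Scale}(1/a)$ and then lowers the flag, if it is still raised, with probability $\frac45$.
After the word, it executes $\op{Close}(2)$ if the flag is raised, and $\op{Close}(1)$ otherwise.

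The round \emph{fails} as soon as an assignment fails.
It is \emph{completed} after a $\op{Close}$, and we then write $s'$ for the common level of $u$ and $v$.

In the \emph{ideal} round, $u$ and $v$ range over all positive reals, and every assignment installs its nominal level with certainty.
Between gadgets we then have $u=sG$ and $v=s/G$ for some rational $G$.
Each $\op{Scale}(\kappa)$ multiplies $G$ by $\kappa$, and $\op{Close}(b)$ yields
\[
s'=b\,s\min\{G,1/G\}.
\]
So a scheduler keeps its level only if it brings $G$ back close to $1$.

\begin{lemma}\label{lem:ideal}
If $\M$ does not halt, then $\E[s';\text{completed}] \leq s$ for every scheduler of the ideal round.
\end{lemma}

\begin{proof}
Fix a deterministic scheduler, and count $s'$ as $0$ if the round is never completed.
The choices made while the fair coins show tails form a guessed run.
A test always gives $s' \leq s$, so we may assume that this run reaches the halting state, after $n$ transitions.
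It is then faulty at some $i<n$.

The test of transition $i$ is entered with probability $2^{-(i+1)}$.
If its word is finite and has product $H$, then by~\eqref{eq:fault}
\[
s'=s\min\{G_i/H,\,H/G_i\} \leq s-\frac{s}{G_i+1}.
\]
The same bound holds trivially if the word is infinite.

The halting state is reached with probability $2^{-n} \leq 2^{-(i+1)}$.
From there we always have $s' \leq 2s$.
Moreover, $s'>s$ requires that the flag is still raised at the end of a word whose product $H$ exceeds $G_n/2$.
While the flag is raised, the scheduler spells one fixed word.
If that word has $k$ letters and product $H>G_n/2$, then $5^k>G_n/2$, and the flag is raised at its end with probability
\[
\tfrac14 \cdot 5^{-k} \leq \frac{1}{2G_n} \leq \frac{1}{G_i+1}.
\]
The expected gain from the halting state is therefore no larger than the expected loss from the test of transition $i$.
\end{proof}

\subsection{Correctness of Repeated Rounds.}\label{sec:repeat}
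We now return to the actual program, in which the scheduler chooses the new levels.
By \emph{repeated rounds} we mean that a new round begins at level $s'$ whenever a round is completed.
The following two lemmata deal with machines that do not halt and machines that do.

\begin{lemma}\label{lem:sound}
Suppose that $\M$ does not halt. Then, for every scheduler and every starting level $s$:
\begin{enumerate}
\item[(a)] a single round satisfies $\E[s';\text{completed}] \leq s$;
\item[(b)] under repeated rounds, almost surely some round fails.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard each $\op{Assign}$ as one node.
For a node $n$ of the round and $u,v>0$, let $W(n,u,v)$ be the supremum of $\E[s';\text{completed}]$ in the \emph{ideal} round started from $(n,u,v)$.
It is finite, because an ideal $\op{Scale}$ preserves the product $uv$.
In the ideal round, neither the available choices nor the probabilities depend on $u$ and $v$, so a scheduler can be regarded as a function of the sequence of nodes visited.
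Along each such sequence, $s'$ is obtained from $(u,v)$ by copying, taking minima and multiplying by positive constants.
Hence $W$ is non-decreasing in $u$ and $v$, and $W(n,\lambda u,\lambda v)=\lambda W(n,u,v)$ for $\lambda>0$.
It follows that $W$ is admissible in each argument separately: for $\lambda \geq 1$,
\[
W(n,\lambda u,v) \leq W(n,\lambda u,\lambda v)=\lambda W(n,u,v),
\]
and symmetrically for $v$.

Evaluate $W$ along the actual round, giving it the value $0$ after failure.
At a choice, a toss or a copy, the actual and ideal rounds agree, so $W$ does not increase in expectation.
At an assignment, the current value of $W$ equals its value at the next node with the nominal level installed.
By Lemma~\ref{lem:assign}(b), $W$ again does not increase in expectation.
So $W$ is a non-negative supermartingale.
It starts at a value of at most $s$ by Lemma~\ref{lem:ideal}, and it equals $s'$ on completion.
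This proves~(a).

For~(b), Lemma~\ref{lem:ideal} shows that beginning a new round does not increase $W$.
Thus $W$ is a supermartingale across all rounds, and is almost surely bounded.
From the entry of any $\op{Scale}$ or $\op{Close}$, the ideal round can be completed with probability at least $\frac12$ using at most two $\op{Scale}$ gadgets: finish the current gadget, enter the next test if necessary, and end the word as early as possible.
Each $\op{Scale}$ divides $\min\{u,v\}$ by at most $15$.
So at these entries we have $W \geq \min\{u,v\}/450$, and $\min\{u,v\}$ is almost surely bounded there.

By Lemma~\ref{lem:assign}(a), a $\op{Scale}$ or $\op{Close}$ entered at $(u,v)$ fails with probability at least $e^{-15\min\{u,v\}}$.
For $\op{Scale}$, this follows from its first assignment if $u \leq v$, and otherwise from its second, since the first leaves $v$ unchanged.
Assignments terminate almost surely, and every cycle of the flow graph contains a $\op{Scale}$ or a $\op{Close}$.
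Hence almost every run without failure executes infinitely many of these gadgets, with conditional failure probabilities bounded away from zero.
By L\'evy's lemma, such runs have probability $0$.
\end{proof}

\begin{lemma}\label{lem:complete}
Suppose that $\M$ halts.
Then there are a level $s_0$ and a scheduler for repeated rounds with the following properties, for every starting level $s \geq s_0$.
Call the process \emph{stopped} once a round fails or is completed at a level below $s_0$.
The process is stopped with probability at most $(s_0/s)^4$, and almost surely either it is stopped or the levels of successive rounds tend to infinity.
\end{lemma}

\begin{proof}
In the ideal round, consider the scheduler that follows the computation of $\M$ and always spells the prime factorisation of the current code.
It closes with $G=1$.
So it obtains $s'=2s$ with some probability $\pi>0$, and $s'=s$ otherwise.
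It performs at most $B$ assignments, each with nominal level at least $s/\Gamma$, where $\pi$, $B$ and $\Gamma$ depend only on $\M$.

Fix $\delta \in (0,1)$ so small that $\beta=(1-\delta)^B$ satisfies
\[
\rho=\beta^{-4}\bigl(1-\pi+\pi/16\bigr)<1.
\]
In the actual round, make the same choices, and propose $(1-\delta)h$ at every assignment, where $h$ is its actual nominal level.
By monotonicity and homogeneity, after $j$ assignments both levels are at least $(1-\delta)^j$ times their ideal counterparts.
In particular, all nominal and proposed levels are at least $\beta s/\Gamma$, so the proposals are legal when $s$ is large.
A round completed by $\op{Close}(b)$ has $s' \geq b\beta s$, and therefore
\[
\E[(s')^{-4};\text{completed}] \leq \rho\,s^{-4}.
\]
By Lemma~\ref{lem:assign}(c), the round fails with probability at most $5Be^{-\delta\beta s/\Gamma}$.
Choose $s_0$ such that, for all $s \geq s_0$, the proposals are legal and this bound is at most $\frac{1-\rho}{2}(s_0/s)^4$.

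Let $Y_j$ be $(s_0/s_j)^4$ if the $j$th round is completed at level $s_j$, and $1$ if it fails; let the initial value be $(s_0/s)^4$, and freeze the sequence once the process is stopped.
Before then, $\E[Y_{j+1} \mid \text{past}] \leq \frac{1+\rho}{2}Y_j$.
A stopped process has $Y_j \geq 1$, which gives the bound on the probability of stopping.
Moreover, the sum of $Y_j$ over the times before stopping has finite expectation.
So $Y_j \to 0$ on almost every run that is never stopped.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}.}\label{sec:wrap}
We give three programs, with two, two and three registers, and apply Lemma~\ref{lem:compile}.
In proving upper bounds, we condition on the initial choice of the scheduler.

\paragraph{Part 1.}
The program executes repeated rounds, from a level chosen by the scheduler, and moves to the target when a round fails.
If $\M$ does not halt, then $\Pmin=1$ by Lemma~\ref{lem:sound}(b).
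If $\M$ halts, then $\Pmin \leq (s_0/s)^4$ for every $s \geq s_0$ by Lemma~\ref{lem:complete}, so $\Pmin=0$.

\paragraph{Part 2.}
Here a high level must be converted into success, although the starting level is not remembered.
We let the scheduler pay half of its level for a lottery whose chance of winning is polynomially small in the level.

The \emph{lottery} leaves $u$ unchanged and begins with $\op{Assign}(v,\ell)$.
The scheduler may then \emph{double} any number of times, which means executing $\op{Assign}(v,2v)$ and tossing a fair coin.
Finally it executes $\op{Compare}(v,u)$.
The lottery is lost as soon as an assignment fails or the fair coin shows tails, and it is won if the comparison succeeds.

By Lemma~\ref{lem:assign}(b), the level $v$, counted as $0$ once the lottery is lost, is a supermartingale with initial expectation at most $\ell$.
By Lemma~\ref{lem:compare}, every scheduler therefore wins with probability at most $3/u$.
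Conversely, a scheduler that proposes the nominal levels reaches $v \geq u$ after at most $\log_2 u$ doublings.
By Lemmata~\ref{lem:assign}(c) and~\ref{lem:compare}, it wins with probability at least $\frac25 \cdot 5^{-\log_2 u}\cdot\frac14 \geq u^{-3}/10$.

The program starts at a \emph{hub}, where $u=v$.
At the hub, the scheduler chooses between two options.
\begin{itemize}
\item \emph{Play}: execute a round. On completion, return to the hub; on failure, enter a losing sink.
\item \emph{Pay}: execute $\op{Assign}(u,u/2)$, entering the losing sink on failure. Then run the lottery. If it is won, move to the target with probability $\varepsilon/18$. In all remaining cases, perform $v:=u$ and return to the hub.
\end{itemize}

Suppose that $\M$ does not halt, and let $\varphi(s)=\varepsilon s/(s+1)$.
Assign the value $\varphi(s)$ to a visit to the hub at level $s$, the value $1$ to the target, and the value $0$ to a run that never returns to either.
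We claim that this is a supermartingale.
For Play, this follows from Lemma~\ref{lem:sound}(a) and Jensen's inequality, since $\varphi$ is concave and increasing with $\varphi(0)=0$.
For Pay, suppose that the assignment installs the level $y$.
The expected value afterwards is at most
\[
\varphi(y)+\frac{\varepsilon}{6y} \;\leq\; \varphi(y)+\frac{\varepsilon y}{(2y+1)(y+1)} \;=\; \varphi(2y),
\]
using $y \geq 1$.
The function $y \mapsto \varphi(2y)$ is admissible and the nominal level is $s/2$, so Lemma~\ref{lem:assign}(b) bounds the overall expectation by $\varphi(s)$.
This proves the claim, and hence $\Pmax \leq \varepsilon$.

Suppose that $\M$ halts, and let $S \geq s_0$ be large.
The scheduler starts at level $S$ and plays as in Lemma~\ref{lem:complete} until the level is at least $4S$.
It then pays, proposing the level $S$, and plays the lottery as above.
If it returns to the hub, it is at level $S$ again and repeats this cycle.
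Call a cycle \emph{bad} if the process of Lemma~\ref{lem:complete} is stopped or the payment fails.
A cycle is almost surely finite, and is bad with probability at most
\[
\theta=(s_0/S)^4+5e^{-S}.
\]
It reaches the target with probability at least $(1-\theta)\,\varepsilon S^{-3}/180$.
The ratio of the first bound to the second tends to $0$ as $S \to \infty$.
So the probability of reaching the target before any bad cycle tends to $1$, and $\Pmax=1$.

\paragraph{Part 3.}
A losing sink is of no use here, so failed attempts must be repeatable.
We add a register $w$ that serves as a benchmark, and we grant attempts only in proportion to an irreversible increase of $w$.

An \emph{ascent} begins with $\op{Assign}(u,\ell)$ and $v:=u$.
The scheduler then executes as many rounds as it wishes, and ends with $\op{Compare}(u,w)$.
The ascent succeeds if no assignment fails and the comparison succeeds.

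If $\M$ does not halt, the level at the start of successive rounds, counted as $0$ after failure, is a supermartingale with initial expectation at most $\ell$ (Lemmata~\ref{lem:assign}(b) and~\ref{lem:sound}(a)).
By Lemma~\ref{lem:compare}, an ascent then succeeds with probability at most $3/w$.

If $\M$ halts, let the scheduler propose $2s_0$ in the first assignment, which succeeds with a fixed probability $\theta_0>0$.
It then plays as in Lemma~\ref{lem:complete}, and calls the comparison as soon as a round is due to start with $u \geq w$ or $u<s_0$.
This ascent terminates almost surely.
It succeeds with probability at least $\theta_1=\theta_0\cdot\frac{15}{16}\cdot\frac14$, which does not depend on $w$.

The program has registers $r_1,r_2,r_3$, whose levels are $u,v,w$, and it repeats the following \emph{pass}.
\begin{enumerate}
\item The scheduler chooses a new value for $r_1$, by a $\op{bid}$ that is always stored.
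\item Execute $\op{Compare}(w,u)$ and remember the result.
\item Execute $\op{shift}$. If it aborts, or if the comparison failed, the pass ends.
\item Execute two ascents, ending the pass as soon as one fails. If both succeed, move to the target with probability $\varepsilon/9$.
\end{enumerate}
Note that the shift is performed whatever the result of the comparison.

Suppose that $\M$ does not halt.
Consider a pass, and let $r_1,r_3$ be the values after step~1.
If $r_1 \geq r_3$, then the target is not reached in this pass and $w$ is unchanged.
Otherwise the new benchmark is
\[
w'=w+\ln\frac{r_3}{r_3-r_1} \;\geq\; w+\frac{r_1}{r_3}.
\]
The comparison in step~2 succeeds with probability at most $e^{w-u}=r_1/r_3 \leq w'-w$.
So the pass reaches the target with probability at most
\[
(w'-w)\Bigl(\frac{3}{w'}\Bigr)^2\frac{\varepsilon}{9} \;\leq\; \frac{\varepsilon}{w}-\frac{\varepsilon}{w'}.
\]
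These bounds telescope.
Precisely, the quantity that equals $\varepsilon/w$ at the start of a pass, $1$ at the target, and $0$ if a pass never ends is a supermartingale.
As $w>1$, we obtain $\Pmax \leq \varepsilon$.

Suppose that $\M$ halts.
In each pass, let the scheduler choose $r_1=r_3/2$ and perform the ascents as above.
Then $w=u-\ln 2$ in step~2, so the comparison succeeds with probability at least $\frac14$, and the shift does not abort.
Each pass terminates almost surely, and reaches the target with probability at least $\theta_1^2\varepsilon/36$.
Hence the target is reached with probability $1$.

\paragraph{Initialisation.}
Add a spare register, numbered so that in Part~3 the benchmark remains the last register.
Replace each $\op{chain}_q$ by the following steps: the scheduler stores a value of its choice in the spare register, the coin of that register is tossed $q$ times, and the value is copied if all $q$ tosses show heads.
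This is a chain restricted to $y_1=\dots=y_q$.
The upper bounds above hold for all schedulers, and the particular schedulers that we constructed already obey the restriction.
The new programs contain no $\op{chain}$, so Lemma~\ref{lem:compile} yields initialised cdPTAs.
This completes the proof of Theorem~\ref{thm:main}.\qed

\begin{corollary}\label{cor:main}
The following hold for cdPTAs with a single dependency clock.
\begin{enumerate}
\item[(a)] With three clocks, the problem $(\forall 1)$ and the questions whether $\Pmax=1$ and whether $\Pmin=0$ are undecidable. With four clocks, the problem $(\exists 1)$ is undecidable.
\item[(b)] With three clocks, no algorithm approximates $\Pmax$, or $\Pmin$, to within a fixed additive error smaller than $\frac12$.
\item[(c)] Consider any algorithm that, given a cdPTA, enumerates rational upper bounds in $[0,1]$ on $\Pmax$. For every rational $\varepsilon \in (0,1)$, there is a three-clock cdPTA with $\Pmax \leq \varepsilon$ on which all of the bounds equal $1$. Likewise, for any enumeration of lower bounds on $\Pmin$, there is a three-clock cdPTA with $\Pmin=1$ on which all of the bounds equal $0$.
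\end{enumerate}
\end{corollary}

\begin{proof}
Parts~(a) and~(b) follow directly from Theorem~\ref{thm:main}, with $\varepsilon$ small enough in~(b).
If (c) were false, then running the algorithm on $\mathcal{P}_2$ (respectively, $\mathcal{P}_1$) and waiting for a non-trivial bound would semi-decide that $\M$ does not halt.
\end{proof}

Part~(c) applies in particular to the region-graph bounds of~\cite{Spr17,Spr21a}, taken over all granularities.

\section{Conclusion}

We have shown that optimal reachability probabilities of cdPTAs cannot be approximated, that both almost-sure reachability problems are undecidable, and that two clocks suffice for the undecidability of thresholds.
Allowing only one clock to influence the probabilities does not avoid these results, and neither does initialisation, which costs at most one extra clock.
Since time diverges on every path of our automata, restricting attention to time-divergent schedulers does not help either.

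The two remaining qualitative problems behave differently.
An affine function that is non-negative on a clock region is either zero or positive throughout the region.
So, with bounded clocks, the possible outcomes of an edge are determined by the region graph, and $(\forall 0)$ and $(\exists 0)$ can be decided on that graph as for ordinary probabilistic timed automata.
In particular, $\varepsilon$ cannot be replaced by $0$ in Theorem~\ref{thm:main}, and the infimum $0$ in its first part cannot be required to be attained.

Future work could consider two questions.
The first is whether the numbers of clocks in Theorem~\ref{thm:main} are optimal: we do not know whether optimal probabilities can be approximated with two clocks, or whether $(\exists 1)$ is decidable with three.
The second concerns probabilities that are bounded away from zero.
The races of Section~\ref{sec:main} rely on probabilities such as $z/3$, which come arbitrarily close to zero.
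Theorem~\ref{thm:two} shows that excluding them does not make exact analysis possible, but it may be enough to make approximation possible for any number of clocks.

\end{document}
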